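# Sharp determinants and spectra of transfer operators in higher dimensions: the optimal disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baillif and Baladi related the zeroes and poles of the sharp determinant of a weighted family of local diffeomorphisms of $\mathbb R^n$ to the spectra of transfer operators. Their result holds in the disc of radius $\widetilde R^{-1/n}$, where $\widetilde R$ bounds the essential spectral radii. We obtain the optimal radius $\widetilde R^{-1}$, with no hyperbolicity assumption. For $C^\infty$ data this requires only part of their axioms. For $C^r$ data it requires in addition that cancellations between branches be continuous. Examples show that neither this condition nor a bound on periodic points can be omitted. As an application, we continue the zeta function of the repelling orbits of any smooth covering map.

## 1. Introduction

Let $\psi_\omega:U_\omega\to\psi_\omega(U_\omega)$, $\omega\in\Omega$, be finitely many $C^r$ diffeomorphisms between open subsets of a ball $K\subset\mathbb R^n$ centred at $0$. Here $r$ is a positive integer or $\infty$. Let $g_\omega\in C_c^r(U_\omega)$ be complex weights. For $\vec\omega\in\Omega^m$, put $\psi_{\vec\omega}=\psi_{\omega_m}\circ\cdots\circ\psi_{\omega_1}$, and let $g_{\vec\omega}$ be the product of the weights along the orbit. The sharp determinant is
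$$
\operatorname{Det}^\#(z)=\exp\Bigl(-\sum_{m\ge1}\frac{z^m}m\operatorname{tr}^\#\mathcal M^m\Bigr),\qquad
\operatorname{tr}^\#\mathcal M^m=\sum_{\vec\omega\in\Omega^m}\ \sum_{\psi_{\vec\omega}x=x}g_{\vec\omega}(x)\operatorname{sgn}\det(1-D_x\psi_{\vec\omega}).\tag{1.1}
$$
We set $\operatorname{sgn}0=0$ and do not assume transversality. The transfer operators act on $k$-forms by
$$
\mathcal M_k\varphi=\sum_\omega g_\omega\,\psi_\omega^*\varphi,\qquad 0\le k\le n .
$$
Given Banach spaces for the $\mathcal M_k$, call a power series *spectral up to $R$* if it extends meromorphically to $\{|z|<1/R\}$, with order at $z$ equal to
$$
\sum_{k=0}^n(-1)^k\,\bigl(\text{algebraic multiplicity of }1/z\text{ as an eigenvalue of }\mathcal M_k\bigr).
$$

One expects $R$ to be the largest essential spectral radius. Results of this precision were proved for uniform contractions by Ruelle [Ru]. For uniformly hyperbolic maps they are due to Baladi and Tsujii [BT], after Kitaev [Ki]; see the book [Ba]. In dimension one, Baladi and Ruelle [BR] needed no hyperbolicity, thanks to a weighted form of Milnor–Thurston kneading theory. In a different direction, Liao and Tong [LiT] recently continued the unweighted zeta function of the $\chi$-hyperbolic orbits of a smooth surface diffeomorphism past its disc of convergence.

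For general systems in dimension $n\ge2$, the best result we know is that of Baillif and Baladi [BB], based on Baillif's kneading identity [Bai]. Their hypotheses are as follows.

* *Axiom 1.* (1) $\mathcal B_{k,t}$, for $1<t<\infty$, is the space of $k$-forms with $b_k(D)\varphi\in L^t(\mathbb R^n)$. Here $b_k>0$, and $b_k$ and $1/b_k$ are symbols of finite order at most $r$. (2) For every $C^r$ local diffeomorphism $\psi$ and every $C^r$ weight $g$ supported in $K$, the operator $g\,\psi^*$ is bounded on $\mathcal B_{k,t}$. (3) The exterior derivative is bounded from $\mathcal B_{k,t}$ to $\mathcal B_{k+1,t}$.
* *Axiom 2.* The $\mathcal M_k$ have spectral radius at most $1$ and essential spectral radius $\rho_{ess}<\widetilde R<1$, with estimates uniform in $t$.
* *Axiom 3.* Each $\psi_{\vec\omega}-\mathrm{Id}$ is injective on the set where it is smaller than a fixed constant. The suprema on these sets of $|g_{\vec\omega}|\,\|\wedge^kD\psi_{\vec\omega}\|/|\det(1-D\psi_{\vec\omega})|$, summed over $\Omega^m$, grow subexponentially.

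Their conclusion is that $\operatorname{Det}^\#$ is spectral up to $\widetilde R^{1/n}$.

We shall use one or the other of two consequences of Axiom 3.

**(E)** The sum of $|g_{\vec\omega}(x)|/|\det(1-D_x\psi_{\vec\omega})|$, over $\vec\omega\in\Omega^m$ and the nondegenerate fixed points $x$, grows at most exponentially.

**(F)** Uniformly in $\vec\omega\in\Omega^m$, the map $\psi_{\vec\omega}$ has at most $e^{o(m)}$ nondegenerate fixed points.

Two more definitions are needed. Let $\operatorname{sg}(t)=\operatorname{sgn}(t)\min(1,(|t|-1)_+)$. For $\kappa>0$, the *truncated determinant* $\operatorname{Det}^\#_\kappa$ is defined by (1.1) with $\operatorname{sgn}(\cdot)$ replaced by $\operatorname{sg}(e^{\kappa m}\,\cdot)$. This only affects fixed points that are exponentially close to being degenerate.

Next, let $\Gamma_m(x)$ be the set of germs at $x$ of the maps $\psi_{\vec\omega}$, $\vec\omega\in\Omega^m$. For $\gamma\in\Gamma_m(x)$, let $G(\gamma)$ be the sum of $g_{\vec\omega}(x)$ over those $\vec\omega$ with germ $\gamma$. The system is *coherent* if $x\mapsto\sum_{\gamma\in\Gamma_m(x)}|G(\gamma)|$ is continuous for every $m$. This is automatic if the weights are nonnegative, if the $\psi_\omega$ are real analytic, or if distinct compositions of equal length never agree on an open set.

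**Main Theorem.** *Assume Axiom 1(1–2). Suppose that $\rho_{ess}(\mathcal M_k|_{\mathcal B_{k,t}})\le\widetilde R$ for all $k$ and all $t$ in an unbounded set $\mathcal T$. Count multiplicities on the $\mathcal B_{k,t}$, for any $t\in\mathcal T$.*

*(1) If $r=\infty$, then $\operatorname{Det}^\#_\kappa$ is spectral up to $\widetilde R$ for every $\kappa>0$. If (E) holds, so is $\operatorname{Det}^\#$.*

*(2) For any $r\ge1$, if the system is coherent and (F) holds, then $\operatorname{Det}^\#$ is spectral up to $\widetilde R$.*

In particular, for smooth or coherent data, the theorem of [BB] holds with $\widetilde R$ in place of $\widetilde R^{1/n}$.

**Sharpness**

Three examples delimit the statement.

* The radius cannot be enlarged (Proposition 13).
* Axioms 1–2 and transversality do not even imply that the untruncated determinant converges near $0$ (Proposition 14).
* For finite $r$ and without coherence, Axioms 1–3 do not imply that it is spectral up to $\widetilde R$ (Proposition 15).

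We do not determine the best radius in this last situation. Axiom 1(2) forces the spaces to be isotropic. We extend part (1) to anisotropic spaces for systems with invariant cones (Theorem 11), but we do not treat such spaces in finite smoothness.

**Ingredients of the proof**

As in [Ru, BT], we split a large iterate into a smoothing part and a remainder. The smoothing is a mollifier (compare [LT]), so the trace of the remainder is an average over periodic orbits of perturbed systems. For contracting and expanding orbits, this average is small by cancellation. The remaining orbits are counted with cubes, as in Ruelle's entropy inequality, but the size of the cubes varies along the orbit. This bounds their total weight by the essential spectral radii, and it is where the exponent $1/n$ disappears.

For smooth data we replace the maps by Taylor polynomials on exponentially small balls and apply Bézout's theorem. This idea comes from Artin–Mazur [AM] and Yomdin [Yo]; see Burguet [Bu] for a related count of periodic points.

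**Contents of the paper**

Section 2 recodes the system. Section 3 proves the spectral interpretation in a disc defined by dynamical quantities. Section 4 compares these quantities with the essential spectral radii and proves the Main Theorem. Section 5 treats covering maps, and Section 6 contains the examples.

## 2. Preliminaries – recoding the system

**Notations – the radii $R$ and $R^\circ$**

From now on $r$ is finite; for smooth data it may be chosen as large as needed. After shrinking $U_\omega$, we may assume that $\psi_\omega$ is a diffeomorphism near $\overline{U_\omega}$. Let $\Lambda\ge2$ bound $\#\Omega$, $|g_\omega|$ and $\|(D\psi_\omega)^{\pm1}\|$.

Write $\sigma_1\ge\dots\ge\sigma_n$ for the singular values of a matrix. Let $\Theta_0,\dots,\Theta_n$ be positive continuous functions on $GL_n(\mathbb R)$, and put $W_k=\sigma_1\cdots\sigma_k\,\Theta_k$. Except in Theorem 11, we take
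$$
\Theta_k=\max(\sigma_1^{s_k},\sigma_n^{s_k}),\qquad s_k\in\mathbb R,\quad s_0\le r,\quad s_n\ge-r.\tag{2.1}
$$
Set
$$
R=\max_k\limsup_{m\to\infty}\Bigl(\sup_x\sum_{\gamma\in\Gamma_m(x)}|G(\gamma)|\,W_k(D\gamma)\Bigr)^{1/m}.\tag{2.2}
$$
A point $x$ is *$m$-regular* if distinct germs in $\Gamma_m(x)$ have distinct values at $x$. Such points are dense, since the others lie on the boundaries of finitely many relatively closed coincidence sets. Define $R^\circ\le R$ by restricting the supremum in (2.2) to $m$-regular points.

**Lemma 0.** *If the system is coherent, then $R^\circ=R$.*

*Proof of Lemma 0.* Compositions with the same germ at $x$ have the same germ at every nearby point $y$. Form the sums $\sum|G|$ and $\sum|G|W_k$ at $y$, but with the grouping that is valid at $x$. They are continuous in $y$. The true sums at $y$ are smaller, by some $\Delta(y)\ge0$ and by at most a constant times $\Delta(y)$ respectively. Coherence says that $\Delta(y)\to0$ as $y\to x$. So the sum in (2.2) is continuous. ∎

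**Alphabets**

We choose, in this order, a number $\rho>0$, an integer $N\ge r$, a large integer $L$, and a scale $0<h\le h_0(L)$. We take $N=r$ unless the data are smooth. Constants obey the following conventions:

* $C$ is independent of $L$, $h$ and $m$;
* $C_L$ is independent of $h$ and $m$;
* $C_*$ stands for $C_Lh^{-n_0}$, where $n_0$ depends only on $n$ and the Banach spaces.

For $v\in(h/2n)\mathbb Z^n$, let $K_v$ be the closed ball $\overline B(v,h)$. By translating and rescaling fixed functions, choose a smooth partition of unity $\chi_v$ supported in the balls $B(v,h/2)$. In the same way choose cutoffs $\tilde\chi_v$ supported in $B(v,2h)$ and equal to $1$ on $B(v,3h/2)$.

Let $L\le l<2L$, and pick an $l$-regular point $x_v\in K_v$. For a map $\psi$ on $B(v,2h)$ with tangent affine map $\psi^{\rm aff}$ at $x_v$, put $\psi^v=\psi^{\rm aff}+\tilde\chi_v(\psi-\psi^{\rm aff})$. We define three alphabets of length $l$.

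* The *fine alphabet* consists of the pairs $(\chi_vg_{\vec\omega},\psi^v_{\vec\omega})$ with $\vec\omega\in\Omega^l$ and $\chi_vg_{\vec\omega}\not\equiv0$.
* The *exact alphabet* is obtained by merging letters with the same $v$ and the same map, and adding their weights.
* For smooth data, the *polynomial alphabet* is obtained by first replacing $\psi_{\vec\omega}$ by its Taylor polynomial of degree $N$ at $x_v$, and then merging.

For a letter $a=(g_a,\psi_a)$ attached to $v$, write $K_a=K_v$, $A_a=D\psi_a(x_v)$ and $\mathcal M_a=g_a\psi_a^*$.

**Lemma 1 (Properties of the alphabets).** *Take the exact alphabet and $\rho>R$, or the polynomial alphabet and $\rho>R^\circ$. For large $L$ and small $h$,*
$$
\|D\psi_a-A_a\|\le\tfrac12\sigma_n(A_a),\qquad |D^pg_a|\le C_Lh^{-p},\qquad|D^p\psi_a|\le C_Lh^{1-p}\quad(1\le p\le N).\tag{2.3}
$$
*Moreover, with $c_a=\sup|g_a|+1/C_L$ for a suitable $C_L\ge1$,*
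$$
\sum_{a:\ \operatorname{dist}(x,K_a)\le h}c_aW_k(A_a)\le C\rho^l\qquad\text{for all }x\text{ and }k.\tag{2.4}
$$

*Proof of Lemma 1.* The bounds (2.3) follow from the uniform continuity of $D\psi_{\vec\omega}$ and the Leibniz rule. Only $C$ balls occur in (2.4), so it suffices to consider one $v$. The terms $1/C_L$ are harmless when $C_L$ is large.

In the polynomial case, compositions with the same germ at $x_v$ are merged. Hence $\sum_a\sup|g_a|\,W_k(A_a)$ exceeds the sum in (2.2) at $x_v$ by at most $o(1)$ as $h\to0$.

In the exact case, every $x\in K$ has a neighbourhood $V$ with three properties. Compositions undefined at $x$ have zero weight on $V$. Those with the same germ at $x$ coincide on $V$. Finally,
$$\sum_{\gamma\in\Gamma_l(x)}\sup_V\Bigl|\sum_{\vec\omega\in\gamma}g_{\vec\omega}\Bigr|\,\sup_VW_k(D\gamma)\le2\rho^l .$$
For small $h$, each relevant ball $B(v,2h)$ lies in such a neighbourhood. ∎

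By (2.3), $\psi_a$ is a diffeomorphism of $\mathbb R^n$. The maps $\psi_a$ and $\psi_a^{-1}$ have Lipschitz constants at most
$$\theta_a=2\sigma_1(A_a)\qquad\text{and}\qquad\hat\theta_a=2/\sigma_n(A_a).$$

**The smoothing operator**

Let $\phi$ be a smooth even function supported in the unit ball, with integral $1$ and vanishing moments of orders $1$ to $N$. Write $\phi_\lambda=\lambda^{-n}\phi(\cdot/\lambda)$ and $\delta=h^2$. Let $P$ be convolution with $\phi_\delta$, and let $Q=1-P$. Then $Q\varphi(x)=\int\varphi(x+u)\,d\nu(u)$, where the signed measure $\nu$ annihilates polynomials of degree at most $N$.

Let $\mu$ be the sum of $|\nu|$ and of the average of its images under $u\mapsto tu$, $0\le t\le1$. This measure is symmetric and has mass at most $C$.

**Lemma 2 (Pointwise Lasota–Yorke inequality).** *Let $0\le q\le r$ if $k=0$, and $0\le q\le r-1$ otherwise. For every $C^q$ form $\varphi$ of degree $k$,*
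$$
|D^q(\mathcal M_aQ\varphi)(x)|\le Cc_a\,(\sigma_1\cdots\sigma_k\,\sigma_1^q)(A_a)\,1_{K_a}(x)\int|D^q\varphi|(\psi_ax+u)\,d\mu(u).
$$
*The same holds for the inverse letter $(g_a\circ\psi_a^{-1},\psi_a^{-1})$, with $A_a^{-1}$ and $\psi_a(K_a)$.*

*Proof of Lemma 2.* For $p\le q$, Taylor's formula gives
$$|D^pQ\varphi(y)|\le C\delta^{q-p}\int|D^q\varphi|(y+u)\,d\mu(u).$$
Expand $D^q(\mathcal M_aQ\varphi)$. The term containing $D^qQ\varphi$ obeys the stated bound. For $p<q$, the coefficient of $D^pQ\varphi$ is at most $C_Lh^{p-q}$, and $C_L(\delta/h)^{q-p}\le C_Lh$. These terms are absorbed for small $h$, since $c_a\ge1/C_L$. Inverse letters satisfy the same derivative bounds. ∎

## 3. The spectral interpretation

**Words and chains**

Write $m=l_1+\dots+l_j$ with $L\le l_i<2L$, so that $j\le m/L$. A *word* is $w=(a_1,\dots,a_j)$, where $a_i$ belongs to the alphabet of length $l_i$. A *rotation* of $w$ is a cyclic permutation of its letters and of the $l_i$. We write $c_w$, $\theta_w$, $\hat\theta_w$ and $\Theta_k(w)$ for the products of the $c_{a_i}$, $\theta_{a_i}$, $\hat\theta_{a_i}$ and $\Theta_k(A_{a_i})$.

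For $u\in(\mathbb R^n)^j$, the *chain* starting at $x$ is
$$
x_1=x,\qquad x_{i+1}=\psi_{a_i}(x_i)+u_i .
$$
Put $\psi_{w,u}(x)=x_{j+1}$ and $g_{w,u}(x)=\prod_ig_{a_i}(x_i)$; we omit $u$ when it is zero. The word is *$u$-admissible* if some chain has $x_i\in K_{a_i}$ for all $i\le j$. It is *closed* if there is such a chain with $u=0$ and $x_{j+1}=x_1$.

Let $\iota(A)$ be $\operatorname{sgn}\det(1-A)$ or $\operatorname{sg}(e^{\kappa m}\det(1-A))$, according to the determinant considered. Put $B_w=\mathcal M_{a_1}Q\cdots\mathcal M_{a_j}Q$, and define
$$
Z(w)=\sum_{\psi_wx=x}\iota(D_x\psi_w)\,g_w(x),\qquad \Sigma(w)=\operatorname{str}(\mathcal M_{a_1}\cdots\mathcal M_{a_j}-B_w).
$$
Here $\operatorname{str}$ is the alternating sum over $k$ of the integrals of the kernels along the diagonal. To see that it is defined, expand $Q=1-P$. This gives $2^j-1$ terms, each containing a factor $P$ and hence having a continuous compactly supported kernel. After a rotation placing $P$ last, such a term contributes
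$$
\pm\iint g_{w,u}(x)\det(1-D_x\psi_{w,u})\,\phi_\delta(x-\psi_{w,u}x)\,dx\,d\pi(u).\tag{3.1}
$$
The measure $\pi$ is a product of Dirac masses at $0$ and copies of $\phi_\delta\,du$, with $u_j=0$.

Merging letters changes neither $\sum_wZ(w)$ nor $\sum_w\Sigma(w)$. For the exact alphabets, $\sum_wZ(w)$ is the sharp trace of $\mathcal M^m$, truncated or not. We first compute $\sum_w\Sigma(w)$, and then estimate $Z-\Sigma$.

**The spectral side**

Call a Banach space $\mathcal B_k$ of $k$-forms *homogeneous* if:

* the inclusions $C_c^\infty\subset\mathcal B_k\subset\mathcal D'$ are continuous, and the first is dense;
* translations are isometries;
* $\mathcal M_k$ extends from $C_c^\infty$ to a bounded operator on $\mathcal B_k$.

Mollifying shows that the extension is given by the usual formula on continuous compactly supported elements. The spaces $\mathcal B_{k,t}$ are homogeneous. We write $\rho_{ess}=\max_k\rho_{ess}(\mathcal M_k|_{\mathcal B_k})$.

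**Lemma 3 (The smoothing terms give the eigenvalues).** *Let the $\mathcal B_k$ be homogeneous and let $\rho>\rho_{ess}$. Let $\Pi_k$ be the spectral projector of $\mathcal M_k$ for $\{|\lambda|\ge\rho\}$. For the exact alphabets, with $L$ large and $h$ small,*
$$
\sum_w\Sigma(w)=\sum_k(-1)^k\operatorname{tr}(\mathcal M_k^m\Pi_k)+O(C_*C^j\rho^m).
$$

*Proof of Lemma 3.* We drop the index $k$. For $l\ge L$, the operator $\mathcal M^l$ is within $\rho^l$ of a compact operator. Also $\|Q\|\le C$, and $Q\to0$ strongly as $h\to0$. Hence $\|Q\mathcal M^l\|\le C\rho^l$ for $L\le l<2L$ and small $h$.

Put $F_i=\mathcal M^{l_1}Q\mathcal M^{l_2}\cdots Q\mathcal M^{l_i}$ and $m_i=l_{i+1}+\dots+l_j$. Then $\|F_i\|\le C_LC^i\rho^{m-m_i}$ and $\sum_wB_w=F_jQ$. Telescoping gives
$$
\mathcal M^m-F_jQ=\sum_{i=1}^jF_i\,(\chi P\chi)\,\mathcal M^{m_i},
$$
where $\chi\in C_c^\infty$ equals $1$ near $K$.

Expand the kernel of $\chi P\chi$ in a Fourier series. This gives $\chi P\chi=\sum_p\varphi_p\otimes\eta_p$, with smooth forms supported in a fixed ball. On such forms, the norms of $\mathcal B$ and $\mathcal B^*$ are dominated by a fixed $C^q$ norm. Therefore $\sum_p\|\varphi_p\|_{\mathcal B}\|\eta_p\|_{\mathcal B^*}\le C_*$.

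The diagonal integral of $\mathcal M^m-F_jQ$ is $\sum_{i,p}\langle\eta_p,\mathcal M^{m_i}F_i\varphi_p\rangle$. Insert $\Pi+(1-\Pi)$ after $\mathcal M^{m_i}$. Since $\|\mathcal M^{m_i}(1-\Pi)\|\le C\rho^{m_i}$, the second part is $O(C_*C^j\rho^m)$. The first part is the finite-rank trace $\operatorname{tr}((\mathcal M^m-F_jQ)\Pi)$, and $\|F_jQ\|\le C_LC^j\rho^m$. ∎

**Counting words**

In Lemmas 4–6 the alphabets are those of Lemma 1. A word is *attracting* if $\theta_w\le1/2$, *repelling* if $\hat\theta_w\le1/2$, and *mixed* otherwise.

An attracting word is *normal* if $\theta_{a_1}\cdots\theta_{a_i}\le1$ for all $i$. A repelling word is *normal* if $\hat\theta_{a_i}\cdots\hat\theta_{a_j}\le1$ for all $i$. Cutting at a maximal partial product shows that every attracting or repelling word has a normal rotation.

**Lemma 4 (Weighted counting).** *(1) For every $u$, the sum of $c_w\Theta_0(w)$ over the normal attracting $u$-admissible words is at most $C_*C^j\rho^m$. The same holds for $c_w\Theta_n(w)$ and normal repelling words.*

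*(2) We have $\sum_{w\text{ closed}}c_w\min_k\Theta_k(w)\le C_*(CL)^j\rho^m$.*

*Proof of Lemma 4.* (1) Let $X_{w,u}$ be the set of $x$ whose chain satisfies $\operatorname{dist}(x_i,K_{a_i})\le h$ for all $i\le j$. Fix $x$, apply (2.4) successively to $a_j,\dots,a_1$, and then integrate in $x$. This gives
$$
\sum_w\operatorname{vol}(X_{w,u})\prod_ic_{a_i}W_k(A_{a_i})\le C^j\rho^m.\tag{3.2}
$$
In the attracting case, $X_{w,u}$ contains a ball of radius $h$, and we take $k=0$. In the repelling case, it contains the preimage of such a ball under $\psi_{w,u}$. Its volume is then at least $C^{-j}h^n\prod_i|\det A_{a_i}|^{-1}$, and we take $k=n$.

(2) By (1), only mixed words remain. For such a word,
$$\prod_i4\sigma_1(A_{a_i})>1>\prod_i\tfrac14\sigma_n(A_{a_i}).$$
Move numbers $\tau_i$ continuously and simultaneously through the values $4\sigma_1,\sigma_1,\sigma_2,\dots,\sigma_n,\sigma_n/4$ of $A_{a_i}$. At some moment $\prod_i\tau_i=1$. Thus, with $\sigma_{n+1}=\sigma_n$, there is one index $k\ge1$ such that $\sigma_{k+1}(A_{a_i})/4\le\tau_i\le4\sigma_k(A_{a_i})$ for all $i$.

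Define a cyclic sequence of scales by $h_{i+1}=\tau_ih_i$ and $\max_ih_i=h/\sqrt n$. Round each $h_i$ down to the form $2^{-p}h/\sqrt n$, and rotate the word so that $h_1$ is maximal. The new ratios $\tau_i=h_{i+1}/h_i$ satisfy
$$
\prod_i\tau_i=1,\qquad\sigma_{k+1}(A_{a_i})/8\le\tau_i\le8\sigma_k(A_{a_i}).
$$
There are at most $(CL)^j$ choices for $k$, the rotation and the scales. Fix one.

Let $D_i$ be the cube of the grid of side $h_i$ that contains the point $x_i$ of the closed chain. By (2.3), $\psi_{a_i}(D_i)$ lies in a box with sides $Ch_i\sigma_p(A_{a_i})$, $1\le p\le n$. So, given $D_i$ and $a_i$, the number of possible cubes $D_{i+1}$ is at most
$$
C\prod_p\max(1,\sigma_p/\tau_i)\le C\sigma_1\cdots\sigma_k\,\tau_i^{-k}.
$$
By (2.4), for given $D_i$, the sum of $c_{a_i}\Theta_k(A_{a_i})$ over the possible pairs $(a_i,D_{i+1})$ is at most $C\rho^{l_i}\tau_i^{-k}$. There are $Ch^{-n}$ choices of $D_1$. Multiplying these bounds, the factors $\tau_i^{-k}$ cancel. ∎

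Call a word *neutral* if $\min_k\Theta_k(w)\ge C^{-j}$, for a fixed large $C$. Under (2.1), every mixed word is neutral.

**Lemma 5 (Neutral words).** *Suppose that each sum $Z(w)$ has at most $n_m\ge1$ nonzero terms. Then*
$$\sum_{w\text{ neutral}}\bigl(|Z(w)|+|\Sigma(w)|\bigr)\le n_mC_*(CL)^j\rho^m .$$

*Proof of Lemma 5.* We have $|Z(w)|\le n_mc_w$, and $Z(w)=0$ unless $w$ is closed. So Lemma 4(2) bounds the first sum. For a neutral word,
$$|\det(1-D\psi_{w,u})|\le C^j\sum_k\prod_i(\sigma_1\cdots\sigma_k)(A_{a_i})\le C^j\sum_k\prod_iW_k(A_{a_i}).$$
The second sum is therefore bounded using (3.1), (3.2) and $|\phi_\delta|\le C_*$. ∎

**Attracting and repelling words**

Suppose that for every $u$ the map $\psi_{w,u}$ has exactly one fixed point $x_{w,u}$, and that this point is nondegenerate. Suppose also that $\iota$ equals the Lefschetz sign at $x_{w,0}$. Then $x\mapsto x-\psi_{w,u}x$ is a diffeomorphism of $\mathbb R^n$, for each rotation of $w$, and the sign of its Jacobian is constant. Changing variables in (3.1) gives
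$$
Z(w)-\Sigma(w)=\pm\int g_{w,u}(x_{w,u})\,d\nu^{\otimes j}(u).\tag{3.3}
$$
For large $m$ this applies to attracting and repelling words, since they satisfy $|\det(1-D\psi_w)|\ge2^{-n}$.

**Lemma 6 (Cancellation).** *Under (2.1), the sum of $|Z(w)-\Sigma(w)|$ over the attracting and repelling words is at most $C_*C^j\rho^m$.*

*Proof of Lemma 6.* Let $w$ be attracting and normal, and put
$$e_w=c_w\,\mu^{\otimes j}\{u:\ w\text{ is }u\text{-admissible}\}.$$
We claim that
$$
\Bigl|\int g_{w,u}(x_{w,u})\,d\nu^{\otimes j}(u)\Bigr|\le C_*C^j\theta_w^r\,e_w.\tag{3.4}
$$
Let $x(u,y)$ solve $x-\psi_{w,u}x=y$, and put $H(y)=\int g_{w,u}(x(u,y))\,d\nu^{\otimes j}(u)$. We must bound $H(0)$. The function $H$ is supported in a fixed ball. By normality, its Lipschitz constant is at most $C_*je_w$.

For $\eta\in C_c^\infty$, let $P_\eta$ be the operator with kernel $\eta(y-x)$. The change of variables used above gives $\int H\eta=\operatorname{str}(B_wP_\eta)$.

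Let $\mathcal K(x,y)$ be the kernel of $B_wP_\eta$ on $k$-forms; it is obtained by applying $B_w$ to $\eta(y-\cdot)$ times the constant forms. Let $|\alpha|=q$, where $q=r$ if $k=0$ and $q=r-1$ otherwise. The kernel of $B_wP_{\partial^\alpha\eta}$ is $\partial_y^\alpha\mathcal K$. Integration by parts along the diagonal gives
$$\int(\partial^\alpha_y\mathcal K)(x,x)\,dx=(-1)^q\int(\partial^\alpha_x\mathcal K)(x,x)\,dx .$$
Applying Lemma 2 $j$ times, we get
$$
|\partial_x^\alpha\mathcal K(x,y)|\le C^jc_w\theta_w^{k+q}\int_{\{u:\ w\text{ is }u\text{-admissible}\}}|D^q\eta|(y-\psi_{w,u}x)\,d\mu^{\otimes j}(u).
$$
Now $k+q\ge r$, and the Jacobian of $x-\psi_{w,u}x$ is at least $2^{-n}$. For $k\ge1$, we apply this estimate to a first derivative of $\eta$. Summing over $k$ gives
$$
\Bigl|\int H\,\partial^\alpha\eta\Bigr|\le C^j\theta_w^re_w\|D^r\eta\|_{L^1}\qquad(|\alpha|=r).
$$

The moments of $\phi-\phi_2$ of order at most $r$ vanish, so $\phi-\phi_2$ is a sum of $r$-th derivatives of test functions. By scaling,
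$$\Bigl|\int H(\phi_\lambda-\phi_{2\lambda})\Bigr|\le C^j\theta_w^re_w\qquad\text{for all }\lambda>0.$$
Sum this over dyadic $\lambda$ between $2^{-J}$ and $2^J$. At both ends, use the Lipschitz bound and the bounded support of $H$. We obtain
$$|H(0)|\le JC^j\theta_w^re_w+C_*j2^{-J}e_w.$$
Choose $2^{-J}\asymp\theta_w^r$, so that $J\le C_Lj$. This proves (3.4).

Since $\theta_w^r\le\theta_w^{s_0}\le C^j\Theta_0(w)$, we can sum (3.4) over attracting words by Lemma 4(1) and Fubini. Rotations cost a factor $j$.

For a repelling word, the points $y_i=\psi_{a_i}x_i$ satisfy $y_{i-1}=\psi_{a_i}^{-1}y_i-u_{i-1}$. They form a chain, with the same weight, for the reversed word of inverse letters. The proof of (3.4) applies to this word and gives the factor $\hat\theta_w^r\le\hat\theta_w^{-s_n}\le C^j\Theta_n(w)$. We conclude by Lemma 4(1) again. ∎

**Polynomial approximation**

For smooth data we take $h=e^{-\varepsilon m}$, with $0<\varepsilon\le1$. The notation $e^{O(m)}$ stands for a bound $e^{C_0m}$ that holds once $L$, and then $m$, are large. The constant $C_0$ depends only on $n$, $\Lambda$ and $\kappa$.

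**Lemma 7 (Passing to polynomials).** *Let the data be smooth, let $\iota$ be truncated, and let $N\varepsilon$ be large enough in terms of $n$, $\Lambda$ and $\kappa$.*

*(1) Replacing the exact alphabets by the polynomial ones changes $\sum_wZ(w)$ and $\sum_w\Sigma(w)$ by at most $h^Ne^{O(m)}$.*

*(2) For both kinds of alphabets, each $\psi_w$ has at most $N^{nj}$ fixed points with $g_w\ne0$ and $|\det(1-D\psi_w)|\ge e^{-\kappa m}$.*

*Proof of Lemma 7.* We compare each fine word $w$ with its polynomial version $w'$, before merging. Only words that are admissible for some $u$ with all $|u_i|\le\delta$ contribute. There are $e^{O(m)}$ of them, since each letter has at most $C\Lambda^{2L(n+1)}$ possible successors.

Corresponding letters are $C_Lh^N$-close in $C^1$. They satisfy $|g_a|\le\Lambda^l$ and $\|D\psi_a\|\le2\Lambda^l$, while $|Dg_a|$ and $|D^2\psi_a|$ are at most $C_L/h$. By the chain rule, $g_{w,u}$, $Dg_{w,u}$, $D\psi_{w,u}$ and $D^2\psi_{w,u}$ are bounded by $e^{O(m)}$, and likewise for $w'$. Moreover,
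$$\|\psi_{w,u}-\psi_{w',u}\|_{C^1}+\|g_{w,u}-g_{w',u}\|_{C^0}\le h^Ne^{O(m)}.$$
By (3.1), this proves the assertion about $\Sigma$.

Let $x$ be a fixed point of $\psi_w$ or $\psi_{w'}$ at which the determinant has modulus at least $e^{-\kappa m}$. Then $\|(1-D\psi)^{-1}\|\le e^{O(m)}$ at $x$. By the inverse function theorem, each of the two maps has exactly one fixed point in a ball of radius $e^{-O(m)}$ about $x$. These two points are nondegenerate, and their chains are $h^Ne^{O(m)}$-close. This pairs the contributing fixed points, and it shows that their number is $e^{O(m)}$. Since $\operatorname{sg}$ is Lipschitz, (1) follows.

Near a chain contained in the balls $K_{a_i}$, the map $\psi_{w'}$ equals a fixed polynomial map of degree at most $N^j$. By Bézout's theorem, this polynomial map has at most $N^{nj}$ nondegenerate fixed points. This is (2) for polynomial words. An exact word has the same maps as some fine word, and the pairing moves chains by less than $h/2$. So (2) holds for exact words too. ∎

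**The trace formula**

**Theorem 8.** *Let the $\mathcal B_k$ be homogeneous, and assume (2.1).*

*(1) For smooth data, $\operatorname{Det}^\#_\kappa$ is spectral up to $\max(R^\circ,\rho_{ess})$.*

*(2) Under (F), $\operatorname{Det}^\#$ is spectral up to $\max(R,\rho_{ess})$.*

*Proof of Theorem 8.* Let $\rho'>\rho$ both exceed the stated radius. It suffices to show that the $m$-th trace equals
$$
\sum_k(-1)^k\operatorname{tr}(\mathcal M_k^m\Pi_k)+O(\rho'^{\,m}).\tag{3.5}
$$
Indeed, the determinant is then $\prod_k\det(1-z\mathcal M_k\Pi_k)^{(-1)^k}$ times the exponential of a function holomorphic for $|z|<1/\rho'$.

For (2), use the exact alphabets. The terms of $Z(w)$ come from nondegenerate fixed points of a single $\psi_{\vec\omega}$, so $n_m=e^{o(m)}$. By Lemmas 3, 5 and 6, the error in (3.5) is at most $e^{o(m)}C_*(CL)^{m/L}\rho^m$. Take $L$ large, and then fix a small $h$.

For (1), apply Lemma 3 to the exact alphabets, and pass to the polynomial ones by Lemma 7. Then apply Lemmas 5 and 6 with $n_m=N^{nj}$. The error is at most
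$$
C_L\,e^{n_0\varepsilon m}(CLN^n)^{m/L}\rho^m+e^{(C_0-N\varepsilon)m}.
$$
Choose $\varepsilon$ small, then $N$ large, then $L$ large. ∎

## 4. Comparison with the essential spectral radii

**Isotropic spaces**

Fix $k$ and write $b=b_k$. For $\lambda>0$, let $b(\lambda)=b(\lambda,0,\dots,0)$.

**Lemma 9 (Isotropy).** *Under Axiom 1(1–2), $b(\xi)\asymp b(\tilde\xi)$ uniformly for $1/2\le|\xi|/|\tilde\xi|\le2$.*

*Proof of Lemma 9.* On the ball $B(\xi,|\xi|^{1/2})$, the symbols $b$ and $1/b$ agree with Taylor polynomials $p_1$ and $p_2$ of fixed degree, up to $O(|\xi|^{-r-1})$. Thus $p_1p_2=1+o(1)$ on this ball as $\xi\to\infty$. For polynomials of bounded degree, $\sup|p_1|\sup|p_2|\le C\sup|p_1p_2|$ on any ball. Hence $b\asymp b(\xi)$ on $B(\xi,|\xi|^{1/2})$.

By Plancherel's theorem, $\|b(D)(\chi e^{\mathrm i\xi\cdot x})\|_{L^2}\asymp b(\xi)$ for each nonzero test function $\chi$. Axiom 1(2) for a linear map $A$ now shows that $\sup_\xi b(A^T\xi)/b(\xi)$ is finite. This function of $A$ is lower semicontinuous and submultiplicative. By Baire's theorem, it is bounded on compact subsets of $GL_n(\mathbb R)$. ∎

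Choose $\lambda_i\to\infty$ such that $\log b(\lambda_i)/\log\lambda_i$ converges, and call the limit $s_k\in[-r,r]$. By Lemma 9, for every $\tau>0$,
$$
\frac1{\log\lambda_i}\int_1^{\lambda_i}\log\frac{b(\lambda)}{b(\lambda/\tau)}\,\frac{d\lambda}\lambda\longrightarrow s_k\log\tau.\tag{4.1}
$$
We use these exponents in (2.1). The next bound is in the spirit of [CL, GL].

**Lemma 10 (Lower bound).** *For $t\ge2$, we have $\max_k\rho_{ess}(\mathcal M_k|_{\mathcal B_{k,t}})\ge\Lambda^{-(n+1)/t}R^\circ$.*

*Proof of Lemma 10.* Fix $k$, $m$ and an $m$-regular point $x$. For $\gamma\in\Gamma_m(x)$, put $A_\gamma=D\gamma$. Choose $\tau_\gamma\in\{\sigma_1(A_\gamma),\sigma_n(A_\gamma)\}$ with $\tau_\gamma^{s_k}=\Theta_k(A_\gamma)$. Choose $\xi_\gamma$ with $|\xi_\gamma|=1/\tau_\gamma$ and $|A_\gamma^T\xi_\gamma|=1$. There are a component $I$ and constant unit $k$-forms $e_\gamma$ such that
$$
y_\gamma:=G(\gamma)(A_\gamma^*e_\gamma)_I\ge0,\qquad\sum_\gamma y_\gamma\tau_\gamma^{s_k}\ge C^{-1}\sum_\gamma|G(\gamma)|W_k(A_\gamma).
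$$

*Test forms.* Let $f(0)=1$, with $\hat f\ge0$ smooth and supported in $B(0,1/2)$. Set
$$
f_\gamma(y)=e^{\mathrm i\xi_\gamma\cdot y}f(\Lambda^{-m}y),\qquad
\varphi_\lambda(y)=\lambda^{n/t}\sum_\gamma\frac{f_\gamma(\lambda(y-\gamma(x)))}{b(\lambda/\tau_\gamma)}\,e_\gamma .
$$
By the Hausdorff–Young inequality and Lemma 9, $b(D)$ maps each summand to a form of $L^t$ norm at most $C\Lambda^{mn/t}$. By the symbol estimates and integration by parts, this form tends to $0$ in $L^t$ outside any neighbourhood of $\gamma(x)$, as $\lambda\to\infty$. The points $\gamma(x)$ are distinct, and there are at most $\Lambda^m$ of them. Hence
$$\limsup_{\lambda\to\infty}\|\varphi_\lambda\|_{\mathcal B_{k,t}}\le C\Lambda^{(n+1)m/t}.$$

*Test functionals.* Let $\zeta\in C_c^\infty(\mathbb R^n\setminus0)$ be nonnegative and equal to $1$ for $1/2\le|\xi|\le3/2$. Define
$$\ell_\lambda(\varphi)=\lambda^{-n/t}\bigl(\zeta(D/\lambda)\,b(D)\varphi_I\bigr)(x).$$
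These functionals have norm at most $C$ and tend to $0$ on Schwartz forms. So they tend to $0$ uniformly on compact subsets of $\mathcal B_{k,t}$.

Let $V$ be a small ball about $x$. The kernel of $\ell_\lambda$ is $O(\lambda^{-\infty})$ outside $V$. Put
$$\Phi_\lambda(y)=\lambda^{-n/t}b(\lambda)\,(1_V\mathcal M_k^m\varphi_\lambda)_I(x+y/\lambda).$$
By dominated convergence,
$$
\Phi_\lambda-\sum_\gamma y_\gamma\frac{b(\lambda)}{b(\lambda/\tau_\gamma)}\,f_\gamma\circ A_\gamma\longrightarrow0\quad\text{in }L^1 .
$$
Also,
$$\ell_\lambda(\mathcal M_k^m\varphi_\lambda)=(2\pi)^{-n}\int\zeta(\xi)\frac{b(\lambda\xi)}{b(\lambda)}\widehat\Phi_\lambda(\xi)\,d\xi+o(1).$$
The Fourier transform of $f_\gamma\circ A_\gamma$ is nonnegative and supported where $\zeta=1$. Therefore
$$
|\ell_\lambda(\mathcal M_k^m\varphi_\lambda)|\ge C^{-1}\sum_\gamma y_\gamma\frac{b(\lambda)}{b(\lambda/\tau_\gamma)}-o(1).
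$$
By (4.1) and Jensen's inequality, the upper limit of the last sum is at least $\sum_\gamma y_\gamma\tau_\gamma^{s_k}$.

The distance from $\mathcal M_k^m$ to the compact operators is thus at least
$$C^{-1}\Lambda^{-(n+1)m/t}\sum_\gamma|G(\gamma)|W_k(A_\gamma).$$
Take the supremum over $x$, and then $m$-th roots. ∎

*Proof of the Main Theorem.* Letting $t\to\infty$ in $\mathcal T$ in Lemma 10 gives $R^\circ\le\widetilde R$. Part (2) follows from Lemma 0 and Theorem 8(2). The first assertion of part (1) is Theorem 8(1). Finally, for $y\ne0$,
$$|\operatorname{sgn}y-\operatorname{sg}(e^{\kappa m}y)|\le2e^{-\kappa m}/|y|.$$
So, under (E), truncation changes the $m$-th trace by at most $(Ce^{-\kappa})^m$, and $\kappa$ may be taken arbitrarily large. ∎

**Anisotropic spaces**

Write vectors as $v=(v',v'')\in\mathbb R^d\times\mathbb R^{n-d}$, with $0<d<n$, and covectors likewise. Call the system *dominated* if, for some $\beta<1$, every $D_x\psi_\omega$ maps $\{|v''|\le|v'|/\beta\}$ into $\{|v''|\le\beta|v'|\}$. Neither expansion nor contraction is assumed.

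**Theorem 11.** *Let the data be smooth and dominated. Let $b_k^{\pm1}$ be positive symbols of finite order, and let $p_k,q_k\ge0$. Suppose that, for $|\xi|\ge1$,*

* *$b_k\asymp|\xi|^{-q_k}$ in a conical neighbourhood of $\{|\xi''|\le\beta|\xi'|\}$;*
* *$b_k\asymp|\xi|^{p_k}$ in a conical neighbourhood of $\{|\xi'|\le\beta|\xi''|\}$.*

*If the $\mathcal M_k$ are bounded on $\mathcal B_{k,t}$ with $\rho_{ess}\le\widetilde R$ for all $t$ in an unbounded set, then part (1) of the Main Theorem holds.*

*Proof of Theorem 11.* Take $\Theta_k=\max(\sigma_d^{-q_k},\sigma_{d+1}^{p_k})$.

We run the proof of Lemma 10 once for each term of this maximum, with $\tau_\gamma=|A_\gamma^T\xi_\gamma|/|\xi_\gamma|$. The min–max principle provides $\xi_\gamma$ with $\xi_\gamma''=0$ and $\tau_\gamma\le\sigma_d$. It also provides $\xi_\gamma$ with $(A_\gamma^T\xi_\gamma)'=0$ and $\tau_\gamma\ge\sigma_{d+1}$. By domination, $\xi_\gamma$ and $A_\gamma^T\xi_\gamma$ both lie in the first cone of the statement in the first case, and in the second cone in the second case. Shrink the supports of $\hat f$ and $\zeta$ so that $b_k$ is only evaluated in the corresponding conical neighbourhood. We obtain $R^\circ\le\widetilde R$.

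It remains to replace Lemma 6 in the proof of Theorem 8(1). We use the standard consequences of a strict cone condition (see [BG]). For products $A$ of $l$ matrices $D\psi_\omega$, the ratio $\sigma_{d+1}/\sigma_d$ tends to $0$ uniformly as $l\to\infty$, and there is $C_1$ such that
$$
|Av|\ge\frac{2\sigma_d}{C_1}|v|\ \text{ if }|v''|\le|v'|,\qquad
|A^{-1}v|\ge\frac{2|v|}{C_1\sigma_{d+1}}\ \text{ if }|v'|\le|v''|.\tag{4.2}
$$
Call $w$ a *saddle* if
$$\prod_iC_1\sigma_{d+1}(A_{a_i})\le1\le\prod_iC_1^{-1}\sigma_d(A_{a_i}).$$
All other words are neutral, so Lemma 5 handles them.

For a saddle and large $L$, choose $\tau_i$ between $C_1\sigma_{d+1}(A_{a_i})$ and $\sigma_d(A_{a_i})/C_1$, with $\prod_i\tau_i=1$. Define cyclic scales by $h_{i+1}=\tau_ih_i$, and rotate so that $h_1=\max_ih_i=h$. Give cyclic sequences the norm $\max_i|v_i|/h_i$.

The operator $(v_i)\mapsto(v_i-A_{a_{i-1}}v_{i-1})$ has an inverse of norm at most $C_L$. To see this, apply (4.2) at an index where the norm is attained, forwards or backwards according to the cone containing $v_i$.

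Now consider $\Psi(x)=(x_i-\psi_{a_{i-1}}x_{i-1})_i$. Its derivative is $C_Lh$-close to this operator, and its derivatives of order at most $N$ are bounded by $C_L$. So $\Psi$ is a diffeomorphism, and the derivatives of $\Psi^{-1}$ up to order $N$ are bounded by $C_L$, uniformly in $j$.

For small $h$, the cones and (4.2), with $3/2$ in place of $2$, persist for the matrices $D\psi_a$. Hence $D\psi_w$ has no eigenvalue of modulus in $(2/3,3/2)$. It follows that $|\det(1-D\psi_w)|\ge3^{-n}$, so (3.3) applies.

Since $h_1=h$, the $N$-th derivative in $u_j$ of the integrand of (3.3) is at most $C_Lj^Nh^{-N}c_w$. Integrating first in $u_j$ gains a factor $\delta^N=h^{2N}$. Only $e^{O(m)}$ words contribute. So the saddles contribute $h^Ne^{O(m)}$ in total, which is negligible as in Theorem 8(1). ∎

## 5. Application to covering maps of compact manifolds

Let $f$ be any $C^\infty$ local diffeomorphism of a closed Riemannian $n$-manifold, and let $g$ be a smooth function. Put $g^{(m)}=\prod_{i<m}g\circ f^i$. Let $\mathcal L_k\varphi=\sum_\psi\psi^*(g\varphi)$, where the sum runs over the local inverse branches of $f$. For an integer $q\ge n$, set
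$$
R_q=\lim_{m\to\infty}\Bigl(\sup_x\sum_{f^my=x}|g^{(m)}(y)|\,\|(D_yf^m)^{-1}\|^q\Bigr)^{1/m}.
$$
Let $\operatorname{Rep}_m$ be the set of fixed points of $f^m$ at which all eigenvalues of $Df^m$ have modulus at least $2$. Define
$$
\zeta^{\rm rep}(z)=\exp\sum_{m\ge1}\frac{z^m}m\sum_{y\in\operatorname{Rep}_m}g^{(m)}(y).
$$

**Theorem 12.** *On $C^{q-k}$ forms, $\mathcal L_k$ has essential spectral radius at most $R_q$, and $1/\zeta^{\rm rep}$ is spectral up to $R_q$.*

Bounds such as the first are classical [CL, GL]. For expanding $f$, the second assertion is known [Ru, Ba]. The point is that $f$ may have sinks, saddles and neutral orbits. For instance, if $g=1$, then $R_q\le\sup_x\sum_{fy=x}\|(D_yf)^{-1}\|^q$, which can be smaller than the degree for such maps.

*Proof of Theorem 12.* We pass to $\mathbb R^n$ as in [BB, §4]. Take simply connected charts with disjoint images, and smooth functions $\chi_i\ge0$ supported in them with $\sum\chi_i^2=1$. Give the inverse branch $\psi$ from chart $i$ to chart $i'$ the weight $\chi_i\cdot(g\chi_{i'})\circ\psi$.

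Then $\mathcal M_k=J\mathcal L_kJ'$, where $J\varphi=(\chi_i\varphi)_i$ and $J'(\varphi_i)_i=\sum\chi_i\varphi_i$. Since $J'J=1$, the nonzero spectra agree, with multiplicities. Since $\sum\chi_i^2=1$, the sums over periodic points agree too.

Take $r=q$ and $s_k=q-k$. Then $W_k\le\sigma_1^q$, so $R\le R_q$. Let $\mathcal B_k$ be the closure of $C_c^\infty$ in the $C^{q-k}$ norm. For $\rho>R$, Lemma 2 and (2.4) give $\|\mathcal M_k^LQ\|\le C\rho^L$, because the range consists of forms supported in $K$. The operator $\mathcal M_k^LP$ is compact. Hence $\rho_{ess}\le R$.

Now let $\iota(A)=1$ if $A$ has spectral radius at most $1/2$, and $\iota(A)=0$ otherwise. Use the exact alphabets with $h=e^{-\varepsilon m}$. On attracting words $\iota$ is the Lefschetz sign, so Lemma 6 applies to them. All other words are neutral, because every $s_k\ge0$. Where $\iota(A)\neq0$ we have $|\det(1-A)|\ge2^{-n}$, so Lemma 7(2) gives $n_m\le N^{nj}$. Lemmas 3 and 5 then yield (3.5), with the parameters chosen as in Theorem 8(1). ∎

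## 6. Three examples

**The radius is optimal**

The renewal construction below is classical; Jézéquel [Je] uses it for a similar purpose on horseshoes.

**Proposition 13.** *For all $n$ and all finite $r$, there is a system to which part (2) of the Main Theorem applies for every $\widetilde R>3^{-r}$, and whose sharp determinant has the circle $|z|=3^r$ as natural boundary.*

*Proof of Proposition 13.* Let $\psi_0(x)=x/3$ and $\psi_1(x)=(x+2e_1)/3$. Let $0\le\chi\le1$ be a test function supported in $\{|x_1-1/2|<1\}$ and equal to $1$ on $[0,1]e_1$. Let $0\le\beta\le1$ be smooth, supported in $(1/2,7/6)$, and equal to $1$ on $[2/3,1]$. Put $c_l=3^{-rl}/l$ if $l$ is a power of $2$, and $c_l=0$ otherwise. The weights
$$g_0=\chi,\qquad g_1=\chi\sum_lc_l\,\beta(3^lx_1)$$
are nonnegative and $C^r$. So the system is coherent, and (F) is clear.

Along a periodic orbit, a symbol $1$ preceded by exactly $l$ symbols $0$ has weight $c_l$. Hence
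$$\operatorname{Det}^\#(z)=(1-z)\Bigl(1-\sum_lc_lz^{l+1}\Bigr),$$
and Hadamard's gap theorem gives the natural boundary.

Along any orbit, each symbol $1$ after the first has weight at most the corresponding $c_l$. Since $\sum c_l\le1/2$, we get $\sup\mathcal M_0^m1\le Cm$. Interpolation gives $\|\mathcal M_0^m\|_{L^t}\le Cm\,C^{m/t}$. On the Sobolev spaces $W^{\max(r-k,0),t}$, the Leibniz rule and Rellich's theorem then give $\rho_{ess}(\mathcal M_k)\le3^{-r}C^{1/t}$. ∎

**Axiom 3 cannot simply be omitted**

The mechanism is the superexponential growth of periodic orbits studied by Kaloshin [Ka]. We arrange it so that the Lefschetz signs do not cancel.

**Proposition 14.** *For $n\ge2$, there is a coherent $C^\infty$ system satisfying Axioms 1–2, all of whose periodic points are hyperbolic, and whose sharp determinant has radius of convergence zero.*

*Proof of Proposition 14.* Multiplying by a linear contraction reduces the problem to $n=2$. We work on an annulus with coordinates $(x,y)\in\mathbb R/\mathbb Z\times(-1,1)$. Let $I_i=[2^{-2i-1},2^{-2i}]$ for $i\ge1$.

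Choose reduced fractions $p_i/q_i$, with distinct prime denominators, converging fast to an irrational number. There is then a smooth function $\alpha(y)$, equal to $p_i/q_i$ on $I_i$, with $\alpha(0)$ irrational. Let $v(y)$ be smooth and $C^1$-small, vanishing only at $0$ and at $2M_i$ simple zeroes in each $I_i$. The integers $M_i$ are arbitrary. Let $\beta_i\ge0$ be very small bumps with disjoint supports, positive on $I_i$. Take the single map
$$
\psi(x,y)=\Bigl(x+\alpha(y)+v'(y)\sum_i\beta_i(y)\sin2\pi q_ix,\ \ y+v(y)\Bigr),
$$
with weight $c\,\chi(y)\sin^2\pi x$, where $\chi$ is a cutoff equal to $1$ on the $I_i$. For small $c>0$, Axioms 1–2 hold on the spaces $W^{n-k,t}$.

Periodic points occur only over the simple zeroes of $v$. Over a zero in $I_i$ there are exactly two periodic orbits, both hyperbolic and of period $q_i$. The orbit of $x=0$ has weight zero. The orbit of $x=1/(2q_i)$ has weight $c^{q_i}4^{1-q_i}$ and Lefschetz sign $\operatorname{sgn}(v')\operatorname{sgn}(-v')=-1$. Therefore
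$$\operatorname{tr}^\#\mathcal M^{q_i}=-2M_iq_i\,c^{q_i}4^{1-q_i},$$
which can be made to grow arbitrarily fast. ∎

**Coherence cannot be omitted in finite smoothness**

**Proposition 15.** *For $n=5$ and every finite $r\ge5$, there is a $C^r$ system satisfying Axioms 1–3 whose sharp determinant is not spectral up to $\widetilde R$.*

*Proof of Proposition 15.* *Staircases.* Fix a large odd integer $q$. For $0\le p<q^m$, let $d_1,\dots,d_m$ be the digits of $p$ in base $q$, and let $p_i$ be the integer formed by the first $i$ digits, with $p_0=0$. For $0\le a<q$ and $1\le i\le m$, put
$$
V_{m,i,a}(pq^{-m})=3^{m-i}q^{1-i}(e-2p_{i-1}),
$$
where $e=1$, $a/q$ or $-1$ according as $d_i<a$, $d_i=a$ or $d_i>a$. This is nonincreasing in $p$. Comparing the coefficients of the digits gives
$$
\sum_iV_{m,i,d_i}(pq^{-m})=pq^{-m}.\tag{6.1}
$$
Interpolate between consecutive values with a fixed smooth monotone step, and extend by constants. The resulting functions have $C^r$ norm at most $C^m$, where $C$ depends on $q$ and $r$.

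*The maps.* For $1\le i\le m+1$, the intervals $I_{m,i}=3^{-i}(2+3^{-m}[2/3,1])$ are disjoint cylinders of the middle-thirds Cantor set. Let $0\le\beta_{m,i}\le1$ be rescaled bumps, equal to $1$ on $I_{m,i}$ and supported in the concentric open interval of twice the length. Their supports are disjoint.

Put $\epsilon_m=D^{-m}$, with $D$ large. Choose $\lambda\in\mathbb C$ of modulus one such that $|\lambda^l-1|$ is bounded below exponentially in $l$, while $|\lambda^{m+1}-1|\le\epsilon_m^2$ for all $m$ in an infinite set $\mathcal S$. A rotation number whose continued fraction denominators satisfy $Q_{i+1}\asymp D^{3Q_i}$ will do.

On $\mathbb R\times\mathbb C\times\mathbb C$, define $q+1$ maps by
$$
\begin{aligned}
\psi_a(x,y,z)&=\Bigl(\frac x3,\ \lambda y+\sum_{m\in\mathcal S}\sum_{i\le m}\epsilon_m\beta_{m,i}(x)\,\lambda^iV_{m,i,a}(\operatorname{Re}\lambda^{1-i}y),\ \lambda z\Bigr),\\
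\psi_*(x,y,z)&=\Bigl(\frac{x+2}3,\ \lambda(1-\epsilon(x))y,\ \lambda(1-\epsilon(x))z+\lambda\sum_{m\in\mathcal S}\pm\epsilon_m\beta_{m,m+1}(x)\cos(\pi q^m\operatorname{Re}\lambda^{-m}y)\Bigr),
\end{aligned}
$$
where $\epsilon(x)=\sum_{m\in\mathcal S}\epsilon_m\beta_{m,m+1}(x)$. The signs are chosen below. We restrict the maps to $B(0,4)$. If $D$ and $\min\mathcal S$ are large, they are $C^r$-close to affine maps. The weights are $g_a=c(-1)^a\chi$ and $g_*=cz\chi$, where $\chi$ is a cutoff equal to $1$ on $B(0,3)$.

*Axioms 1–2.* We use the spaces $W^{5-k,t}$. Over the support of $\beta_{m,i}$, with $i\le m$, cut the space into slabs along the hyperplanes $\operatorname{Re}\lambda^{1-i}y\in q^{-m}\mathbb Z$. On each slab, $\{0,\dots,q-1\}$ splits into at most five intervals on which $\psi_a$ does not depend on $a$. So on each slab $\sum_a(-1)^a\psi_a^*$ reduces to at most five terms $\pm\psi_a^*$. Away from these supports, all the $\psi_a$ coincide. The images of the slabs have bounded overlap. Hence $\|\mathcal M_k\|\le cC_2$, with $C_2$ independent of $q$ and $t$. For small $c$, Axioms 1–2 hold with $\widetilde R=2cC_2$, and there is no spectrum outside that radius.

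*Axiom 3.* The maps are triangular. In each of the variables $y$ and $z$, with the earlier variables fixed, they have the form $\lambda(\mathrm{Id}-F)$. Increments of $F$ satisfy $\langle\Delta F,\Delta\rangle\ge|\Delta F|^2$, where $\Delta$ is the increment of the variable. So one step decreases $|\Delta|^2$ by at least $|\Delta F|^2$.

Suppose that a composition of length $l$ sends $\Delta_0\ne0$ to $\Delta_l$, with $|\Delta_l-\Delta_0|=\eta|\Delta_0|$. Then $\sum|\Delta F|^2\le2\eta|\Delta_0|^2$, and so
$$|\lambda^l-1|\le\eta+\sqrt{2l\eta}.$$
Thus $\eta$ is bounded below exponentially in $l$. Each $\psi_{\vec\omega}-\mathrm{Id}$ is therefore injective, and its Jacobian is bounded below exponentially. Axiom 3 follows for small $c$.

*The traces.* Let $m\in\mathcal S$, and consider the sequence $d_1\cdots d_m*$. Its periodic orbit in the variable $x$ visits $I_{m,1},\dots,I_{m,m+1}$. The return map in $y$ is a $(1-\epsilon_m)$-contraction. By (6.1), it moves $pq^{-m}$ by $O(C^m\epsilon_m^2)$, with $C$ independent of $D$. Its fixed point is therefore $pq^{-m}+O(C^m\epsilon_m)$.

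It follows that $z=\pm(-1)^p+o(1)$ when $\psi_*$ is applied. Since $q$ is odd, $(-1)^p=\prod_i(-1)^{d_i}$. The Lefschetz sign is $+1$. So the sequences of length $m+1$ with exactly one $*$ contribute
$$\pm(m+1)\,q^mc^{m+1}(1+o(1))$$
to the trace.

The other sequences of length $m+1$ only meet bumps whose first index is smaller than $m$. We may therefore choose the signs inductively so that these other sequences do not reduce the modulus of the trace. Then $\limsup_m|\operatorname{tr}^\#\mathcal M^m|^{1/m}\ge cq$, which exceeds $\widetilde R$ if $q>2C_2$. Hence $\operatorname{Det}^\#$ cannot be holomorphic and free of zeroes in $\{|z|<1/\widetilde R\}$. ∎

## References

[AM] M. Artin and B. Mazur, *On periodic points*, Ann. of Math. 81 (1965).

[Bai] M. Baillif, *Kneading operators, sharp determinants, and weighted Lefschetz zeta functions in higher dimensions*, Duke Math. J. 124 (2004), 145–175.

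[BB] M. Baillif and V. Baladi, *Kneading determinants and spectra of transfer operators in higher dimensions, the isotropic case*, arXiv:math/0211343.

[Ba] V. Baladi, *Dynamical Zeta Functions and Dynamical Determinants for Hyperbolic Maps*, Springer, 2018.

[BR] V. Baladi and D. Ruelle, *Sharp determinants*, Invent. Math. 123 (1996).

[BT] V. Baladi and M. Tsujii, *Dynamical determinants and spectrum for hyperbolic diffeomorphisms*, arXiv:math/0606434.

[BG] J. Bochi and N. Gourmelon, *Some characterizations of domination*, Math. Z. 263 (2009).

[Bu] D. Burguet, *Periodic expansiveness of smooth surface diffeomorphisms and applications*, arXiv:1705.08832.

[CL] J. Campbell and Y. Latushkin, *Sharp estimates in Ruelle theorems for matrix transfer operators*, Comm. Math. Phys. 185 (1997).

[GL] V. M. Gundlach and Y. Latushkin, *A sharp formula for the essential spectral radius of the Ruelle transfer operator on smooth and Hölder spaces*, Ergodic Theory Dynam. Systems 23 (2003).

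[Je] M. Jézéquel, *Local and global trace formulae for smooth hyperbolic diffeomorphisms*, arXiv:1712.06322.

[Ka] V. Kaloshin, *Generic diffeomorphisms with superexponential growth of number of periodic orbits*, arXiv:math/9902159.

[Ki] A. Kitaev, *Fredholm determinants for hyperbolic diffeomorphisms of finite smoothness*, Nonlinearity 12 (1999).

[LiT] G. Liao and Y. Tong, *Periodic orbit asymptotics and dynamical zeta functions for smooth surface diffeomorphisms*, arXiv:2611.30294.

[LT] C. Liverani and M. Tsujii, *Zeta functions and dynamical systems*, Nonlinearity 19 (2006).

[Ru] D. Ruelle, *An extension of the theory of Fredholm determinants*, Publ. Math. IHÉS 72 (1990).

[Yo] Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
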